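\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\newcommand{\QE}{Q_E}
\newcommand{\Adv}{\operatorname{Adv}^{\pm}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\NAE}{\mathrm{NAE}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
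\title{Exact Quantum Formula Evaluation\\ and the Composition Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We determine the exact quantum query complexity of read-once formulas over
arbitrary Boolean gates, up to a factor polynomial in the depth and the
fan-in. For a composition of functions of bounded arity, the answer is
\[
 Q_E(f_1\circ\cdots\circ f_k)=\widetilde\Theta\Bigl(\max_{0\le j\le k}\
 \prod_{i\le j}\deg(f_i)\prod_{i>j}\Adv(f_i)\Bigr).
\]
One cuts the formula, pays polynomial degree above the cut, and pays the
adversary bound below it.

For every fixed $h$ with $\deg(h)\ne\Adv(h)$ we remove all overhead and
prove $Q_E(h^{\circ k})=\Theta(\max\{\deg(h),\Adv(h)\}^k)$. In particular,
recursive not-all-equal has exact complexity $\Theta((3/\sqrt2)^k)$. We
also obtain total functions with sensitivity $\Omega(Q_E^{3/2})$. These
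results answer two questions of Chiruvella, Kayal, Mittal, Paraashar, and
Saurabh.

The same authors conjectured a composition theorem for exact quantum
queries. We show that its bound is tight, up to logarithmic factors, for
formulas of bounded fan-in and logarithmic depth, and that it fails by a
polynomial factor for general total functions. The counterexample uses the
fact that exact algorithms remain correct on sum-of-squares
pseudo-distributions.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}
\label{sec:introduction}
The general adversary bound multiplies under block composition and
characterizes bounded-error quantum query complexity. It therefore gives
the bounded-error cost of any read-once formula in terms of its gates
\cite{HLS,Reichardt09,Reichardt11}. No such rule has been known for exact
quantum algorithms, which must answer correctly with probability one. The
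order of growth of the exact complexity $Q_E$ was open even for the
recursive three-bit function that gave the first superlinear exact
speedup~\cite{Ambainis}.

Pednekar and Podder~\cite{PP} showed that $Q_E$ is not multiplicative.
Chiruvella, Kayal, Mittal, Paraashar, and Saurabh~\cite{CKMPS} then proved,
for an inner function $g$ on $m$ bits,
\begin{equation}\label{eq:known}
 \QE(f\circ g)=O\bigl(m\deg(f)+\QE(f)\,Q_{1/(4\deg f)}(g)\bigr),
\end{equation}
and deduced that $\QE(h^{\circ k})^{1/k}$ tends to
$\max\{\deg(h),\Adv(h)\}$. The factor $m$ appears because their algorithm
cancels the error of an approximate evaluation of $g$ by reading a whole
input block. They conjectured~\cite[Conjecture~12.1]{CKMPS} that this is
unnecessary:
\begin{equation}\label{eq:conjecture}
 \QE(f\circ g)\overset{?}{=}
 O\bigl(\deg(f)\QE(g)+\QE(f)\,Q_{1/(4\deg f)}(g)\bigr).
\end{equation}

When can the error of a quantum algorithm be cancelled without reading its
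input? We show that it can be for the optimal bounded-error algorithms for
shallow formulas, and this determines their exact complexity. We also
construct a total function for which it cannot be, and this refutes
\eqref{eq:conjecture}.

\subsection{Our results}
Let $\varphi$ be a read-once formula. Write $\varphi_v$ for the subformula
at a node $v$ and $g_v$ for the gate at $v$. Put $\mu_v=1$ at a leaf, and at
a gate put
\begin{equation}\label{eq:mu}
 \mu_v=\max\Bigl\{\Adv(\varphi_v),\
        \max_{T:\,\widehat{g_v}(T)\ne0}\ \sum_{u\in T}\mu_u\Bigr\}.
\end{equation}
Here $T$ ranges over the sets of children that form a monomial of $g_v$.
Let $\mu(\varphi)$ be the value at the root.

\begin{theorem}[Exact formula evaluation]\label{thm:main}
Every read-once formula $\varphi$ of depth $d$ over total Boolean gates of
fan-in at most $r$ satisfies
\[
 \Omega\!\left(\frac{\mu(\varphi)}{\log(2\mu(\varphi))}\right)
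 \le\QE(\varphi)\le O\bigl(r^3d^8\mu(\varphi)\bigr).
\]
\end{theorem}

For $f_1\circ\cdots\circ f_k$, the recursion~\eqref{eq:mu} unrolls to the
maximum displayed in the abstract. If every $f_i$ depends on at least two
variables, then $k\le\log_2\mu$, so for bounded arity the gap is
polylogarithmic in $\mu$.

\begin{corollary}[Composition law for formulas]\label{cor:law}
If $f$ and $g$ are read-once formulas of depth at most $d$ and fan-in at
most $r$, then
\[
 \QE(f\circ g)\qquad\text{and}\qquad \deg(f)\QE(g)+\QE(f)Q(g)
\]
agree up to a factor $(rd)^{O(1)}$. The upper bound holds for an arbitrary
$n$-bit total function $f$, with the factor $(rd\log 2n)^{O(1)}$.
\end{corollary}

For the powers of one function we obtain sharper bounds.

\begin{theorem}[Tight bounds under recursion]\label{thm:recursive}
Let $h$ be a nonconstant total Boolean function and
$M=\max\{\deg(h),\Adv(h)\}$. If $\deg(h)\ne\Adv(h)$, then
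\[
 \QE(h^{\circ k})=\Theta_h(M^k).
\]
Otherwise $\Omega(M^k)\le\QE(h^{\circ k})\le O_h(k^8M^k)$. In particular,
$\QE(\NAE_3^{\circ k})=\Theta((3/\sqrt2)^k)$.
\end{theorem}

Here $\NAE_3$ is the not-all-equal function on three bits. The last
statement solves Problem~12.2 of~\cite{CKMPS}. The overheads in
\cite[Theorem~6.2]{CKMPS} were $\exp(O(\log^2k))$ for $\deg(h)<\Adv(h)$,
$k^{O(1)}$ for $\deg(h)>\Adv(h)$, and $\exp(O(\sqrt{k\log k}))$ in the case
of equality.

\begin{theorem}[The sensitivity endpoint]\label{thm:sensitivity}
Let $m_k=\lceil(9/8)^k\rceil$ and $G_k=\NAE_3^{\circ k}\circ\OR_{m_k}$.
Then $\QE(G_k)=\Theta((9/4)^k)$, and the sensitivity of $G_k$ is
$\Theta(\QE(G_k)^{3/2})$.
\end{theorem}

This family was introduced in~\cite{CKMPS}, and the theorem answers the
second question of their Problem~12.3. The order of composition matters.
The function $\OR_{m_k}\circ\NAE_3^{\circ k}$ has the same degree and
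adversary bound as $G_k$, but Lemma~\ref{lem:lower} shows that it needs
$\Omega(2.38^k)$ exact queries.

\begin{theorem}[The composition conjecture is false]\label{thm:false}
For every sufficiently large power $n$ of four, there is a total Boolean
function $g$ with
\[
 Q(g)=O(\sqrt n\log^4n),\qquad \QE(g)=O(n\log^2n),
\]
such that every nonconstant total $f$ with $\QE(f)\le\sqrt n$ satisfies
\[
 \QE(f\circ g)=\Omega(Q(f)\,n).
\]
For a suitable $f=\NAE_3^{\circ k}$, the left side of~\eqref{eq:conjecture}
exceeds the right side by a factor $n^{\Omega(1)}$.
\end{theorem}

For this pair, substituting one exact algorithm into the other is optimal
up to $O(\log^2n)$. This happens although $f$ has small degree and $g$ is
almost quadratically easier with bounded error.

\subsection{Proof strategy}
We write a function as $b+e$, where $b$ is the output bias of a fast
algorithm and $e$ is its error. A pointwise bound on $e$ is of little use to
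an exact algorithm. What it needs is a query circuit that has a large
multiple of $e$ as an amplitude.

An algorithm obtained from the adversary bound would be exact if it were
given a certain input-dependent vector, called its catalyst. Its error is a
linear function of that vector, so a circuit that prepares the catalyst
implements the error. For a formula, preparing the catalyst requires only
the values of the nodes next to one root-to-leaf path. Computing these
values exactly suffices for the constant-factor results, but it loses a
factor at every step of the recursion.

For general formulas we instead build the catalyst from \emph{guessed}
values, supplied by the bounded-error algorithms themselves. This adds one
error term for each gate whose guess is inconsistent with the guesses at its
children. We implement the probability of each inconsistency inductively.
A telescoping identity ensures that every resulting circuit calls only one
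circuit from a lower gate, so costs add along a path instead of
multiplying. A Taylor expansion at every gate then gives the exact value,
and its most expensive term is governed by $\mu$.

The counterexample hides a certificate at a leaf of a binary tree and
attaches parity equations to the nodes. Every real assignment violates many
equations at almost all nodes, so a bounded-error algorithm can prune the
tree. A sum-of-squares pseudo-distribution satisfies all the equations. The
correctness of an exact algorithm is a low-degree polynomial identity, so it
persists on this pseudo-distribution, where no pruning is possible.

\subsection{Relation to previous work}
Bounded-error formula evaluation over general gates is due to Reichardt and
\v Spalek~\cite{RS} and Reichardt~\cite{Reichardt09,Reichardt11}. Catalysts,
their finite simulation, and their composition come from the work of Belovs
and Yolcu~\cite{BY} and of Belovs, Jeffery, and Yolcu~\cite{BJY} on
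transducers. We measure amplitudes in the completely bounded norm studied by
Arunachalam, Bri\"et, and Palazuelos~\cite{ABP}.

From~\cite{CKMPS} we take two ideas: the Taylor expansion about the output
biases, and the simulation of queries to independent random bits by
reflections. Ambainis, Iraids, and Kokainis~\cite{AIK} and Ye~\cite{Ye} make
particular algorithms exact in another way, by learning and rescaling their
acceptance probability. For identical inner functions, our
Lemma~\ref{lem:lower} is closely related to the XOR lemma of Lee and
Roland~\cite{LR}. We give a direct proof.

The counterexample combines cheat sheets~\cite{ABK}, a prefix search in the
style of Goldreich and Levin~\cite{GL}, and the pseudo-distribution of
Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:error} develops
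the tools for implementing errors. Sections~\ref{sec:algorithm}
and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}.
Section~\ref{sec:tight} proves the constant-factor results,
Section~\ref{sec:false} gives the counterexample, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}
Boolean functions are total and nonconstant. Except in
Section~\ref{sec:false}, their inputs and outputs are written as signs. We
identify a function on the cube with its multilinear polynomial
$\sum_T\widehat f(T)\prod_{i\in T}x_i$, and $\partial_S$ denotes the mixed
partial derivative in the variables of $S$. We write $Q_\eps$ for quantum
query complexity with error $\eps$, and $Q=Q_{1/3}$. Majority voting gives
$Q_\eps=O(Q\log(1/\eps))$.

\subsection{Query complexity and block encodings}
A \emph{query matrix} is a diagonal matrix in which each diagonal entry is
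either $1$ or an input variable. For a scalar-, vector-, or matrix-valued
function $P$, the statement $\|P\|_t\le\nu$ means that
\begin{equation}\label{eq:factorization}
 P(x)=C_sO_s(x)C_{s-1}\cdots C_1O_1(x)C_0,\qquad
 s\le t,\quad \prod_i\|C_i\|\le\nu,
\end{equation}
for some query matrices $O_i$ and constant matrices $C_i$. We call $t$ the
\emph{cost} and $\nu$ the \emph{normalization}. The entries of $P$ then have
degree at most $t$. If $\nu=1$, dilating each $C_i$ on a fresh ancilla makes
$P$ a block of a unitary circuit with at most $t$ phase queries. The symbol
$\oplus$ stacks vectors and forms block-diagonal matrices.

\begin{lemma}\label{lem:rules}
Suppose that $\|P\|_t\le\nu$ and $\|P'\|_{t'}\le\nu'$.
\begin{enumerate}
\item[(a)] $\|PP'\|_{t+t'}\le\nu\nu'$, $\|P\otimes I\|_t\le\nu$, and
$\|P^\dagger\|_t\le\nu$.
\item[(b)] At cost $\max\{t,t'\}$, the sum of $P$ and $P'$ has normalization
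$\nu+\nu'$, their block-diagonal sum has normalization $\max\{\nu,\nu'\}$,
and their vertical stack has normalization $(\nu^2+\nu'^2)^{1/2}$.
\item[(c)] Any function $H$ of $m$ variables satisfies
$\|H\|_{2m}\le\max_x\|H(x)\|$.
\item[(d)] A Boolean function $f$ satisfies $\|f\|_{2\QE(f)}\le1$. If
$\|f\|_t\le1$, then $\QE(f)\le t$. If $\|f\|_t\le2$, then $\|f\|_{3t}\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), pad with identities and take direct sums of
corresponding factors. Beforehand, move the normalization into $C_0$, or, in
the case of a sum, divide it equally between $C_0$ and $C_s$.

For (c), the vectors $\phi_x=\bigotimes_i(1,x_i)^{\mathsf T}/\sqrt2$ are
orthonormal and $\|\phi\|_m\le1$. Compress the constant matrix
$\sum_z\phi_z\phi_z^{\mathsf T}\otimes H(z)$ by $\phi_x\otimes I$.

For (d), computing $f$, applying its phase, and uncomputing gives the first
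claim. A circuit with return amplitude $f(x)$ yields $f(x)$ with certainty
by a Hadamard test. Finally, three calls of exact amplitude amplification
turn return amplitude $f(x)/2$ into $f(x)$; see~\cite{BHMT} and
\cite[Section~3.5]{CKMPS}.
\end{proof}

\subsection{Degree and the general adversary bound}
Degree multiplies under block composition. A Boolean function of degree $D$
has integer coefficients in $\{0,1\}$ variables, so its Fourier coefficients
are multiples of $2^{-D}$. Parseval's identity then gives
\begin{equation}\label{eq:granular}
 \sum_T|\widehat f(T)|\le2^D.
\end{equation}

The adversary bound $\Adv(f)$ is the maximum of $\|\Gamma\|$ over real
symmetric matrices with $\Gamma_{xy}=0$ whenever $f(x)=f(y)$ and
$\|\Gamma\circ\Delta_j\|\le1$ for all $j$. Here $\Gamma\circ\Delta_j$ retains
the entries with $x_j\ne y_j$. The bound does not increase under
restrictions, lies between $1$ and the number of variables, and is at least
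$\sqrt2$ if $f$ depends on two variables. We use
$\Adv(\OR_2)=\sqrt2$, $\deg(\NAE_3)=2$, and $\Adv(\NAE_3)=3/\sqrt2$
\cite{RS}, together with the following results.

\begin{lemma}[\cite{HLS,Reichardt09,Reichardt11}]\label{lem:adversary}
We have $Q(f)=\Theta(\Adv(f))$ and $\Adv(f\circ g)=\Adv(f)\Adv(g)$.
Moreover, let $F=g(F_1,\ldots,F_r)$, where the $F_u$ have disjoint inputs.
Then there are real vectors $a_{\pi,u}$, for $\pi\in\{\pm1\}^r$ and
$u\in[r]$, such that
\begin{align}
 \sum_u\Adv(F_u)\|a_{\pi,u}\|^2&\le\Adv(F)&&\text{for all }\pi,
 \label{eq:dual-size}\\
 \sum_{u:\,\pi_u\ne\pi'_u}\langle a_{\pi,u},a_{\pi',u}\rangle&=1
 &&\text{if }g(\pi)\ne g(\pi').\label{eq:dual}
\end{align}
\end{lemma}

The last assertion combines the dual of the adversary bound with
costs~\cite{Reichardt09} and its composition theorem~\cite{HLS}. Tensor
$a_{\pi,u}$ with one of two orthonormal vectors, chosen according to the
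sign $\pi_ug(\pi)$. Both conditions are preserved, and the sum in
\eqref{eq:dual} now vanishes when $g(\pi)=g(\pi')$. Comparing inner products
shows that there is an orthogonal matrix $S$ with
\begin{equation}\label{eq:gate-unitary}
 S\Bigl(1\oplus\bigoplus_u\pi_ua_{\pi,u}\Bigr)
 =g(\pi)\oplus\bigoplus_ua_{\pi,u}\qquad\text{for all }\pi.
\end{equation}

\subsection{Formulas}
A read-once formula is a rooted tree whose leaves are distinct variables.
We absorb negations and delete irrelevant inputs, so each gate has between
$2$ and $r$ children and depends on all of them. A formula of depth $d\ge1$
has $N\le r^d$ leaves and fewer than $N$ gates. We write $\ch(v)$ for the
children of $v$, and $u<v$ if $u$ is a \emph{gate} strictly below $v$. Put
$A_v=\Adv(\varphi_v)$. These numbers lie in $[1,N]$ and do not decrease
toward the root.

\section{Implementing the error of a bounded-error algorithm}
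\label{sec:error}

\subsection{Random labels}
We will use circuits that query auxiliary signs $y_u$, called \emph{labels},
as well as the input $x$. Fix a \emph{label cost} $t$. A \emph{realization}
of the labels is a family of Hermitian unitaries $V_u(x)$ on separate
registers, with $\|V_u\|_t\le1$. It associates with a function $P(x,y)$ the
matrix
\[
 P^V(x)=\sum_yP(x,y)\otimes\bigotimes_u\frac{I+y_uV_u(x)}2 .
\]
We write $\|P\|^*_\tau\le\nu$ if $\|P^V\|_\tau\le\nu$ for every realization.
The next lemma is an abstract form of~\cite[Lemma~3.3]{CKMPS}.

\begin{lemma}\label{lem:labels}
\leavevmode
\begin{enumerate}
\item[(a)] Parts (a) and (b) of Lemma~\ref{lem:rules} hold for
$\|\cdot\|^*$.
\item[(b)] Suppose $\|P\|_s\le\nu$. If $P$ is a function of $x$ alone, then
$\|P\|_s^*\le\nu$. If it is a function of $y$ alone, then
$\|P\|^*_{st}\le\nu$.
\item[(c)] Let $Y_u$ be independent random signs whose means $b_u(x)$
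satisfy $\|b_u\|_t\le1$. If $\|P\|_\tau^*\le\nu$, then
$\|\E P(x,Y)\|_\tau\le\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second tensor factors in $P^V$ are orthogonal projections summing to the
identity. Thus $P\mapsto P^V$ preserves all the operations in (a). It sends
a function of $x$ to $P\otimes I$, and a query matrix in $y$ to a direct sum
of identities and operators $V_u$. This proves (b).

For (c), write $b_u=\langle0|U_u|0\rangle$ with $U_u$ unitary and
$\|U_u\|_t\le1$. Take
$V_u=\left(\begin{smallmatrix}0&U_u\\U_u^\dagger&0\end{smallmatrix}\right)$.
Its expectation in the state $(|0\rangle\oplus|0\rangle)/\sqrt2$ is $b_u$.
Compressing $P^V$ by the product of these states gives $\E P(x,Y)$.
\end{proof}

For multilinear $H$ we have $\E H(Y)=H(b)$. Hence
\begin{equation}\label{eq:substitution}
 \|H\|_s\le\nu\ \text{ and }\ \|b_u\|_t\le1\text{ for all }u
 \quad\Longrightarrow\quad\|H(b)\|_{st}\le\nu .
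\end{equation}

\subsection{The catalyst of a labeled formula}
Apply Lemma~\ref{lem:adversary} at each gate $v$ of a formula. This gives
vectors $a_{\pi,u}$ in spaces $\mathcal K_u$, for $u\in\ch(v)$, and a matrix
$S_v$ as in~\eqref{eq:gate-unitary}. Let $y$ assign a sign to every node,
not necessarily the correct one. Define the \emph{defect} and the
\emph{catalyst} at a gate $v$ by
\begin{equation}\label{eq:catalyst}
 \eta_v(y)=g_v(\pi)-y_v,\qquad
 w_v(y)=\bigoplus_{u\in\ch(v)}a_{\pi,u}\otimes\bigl(1\oplus w_u(y)\bigr),
 \qquad\pi=y_{\ch(v)} .
\end{equation}
At a leaf the catalyst is the empty vector.

\begin{lemma}[Error identity]\label{lem:identity}
Let $v$ be a gate and $K\ge1$ an integer. There are a real function
$\beta(x)$ and row vectors $L(x),L'(x)$ with
\[
 \|\beta\|_K\le1,\qquad\|L\|_K\le K^{-1/2},\qquad\|L'\|_K\le K^{1/2},
\]
such that every labeling $y$ that agrees with $x$ on the leaves satisfies
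\begin{equation}\label{eq:identity}
 g_v(y_{\ch(v)})-\beta=L\,w_v(y)+\sum_{u<v}\eta_u(y)\,L'z_{v,u}(y).
\end{equation}
Each vector $z_{v,u}$ depends on at most $rd$ labels, all strictly below $v$,
and has length at most $\sqrt{A_v}$.
\end{lemma}
\begin{proof}
\proofstep{A one-query transformation.}
At a leaf $u$, put $\mathcal E_u=\R$ and $U_u=x_u$. At a gate, put
\[
 \mathcal E_v=\R\oplus\bigoplus_{u\in\ch(v)}\mathcal K_u\otimes\mathcal E_u,
 \qquad
 U_v=S_v\Bigl(1\oplus\bigoplus_{u\in\ch(v)}I\otimes U_u\Bigr).
\]
Here $S_v$ acts on the first summand together with the spaces
$\mathcal K_u\otimes(1\oplus0)$, and as the identity on their orthogonal
complement. By induction $\|U_v\|_1\le1$. We claim that, with
$\pi=y_{\ch(v)}$,
\begin{equation}\label{eq:defect}
 U_v(1\oplus w_v)=\bigl(g_v(\pi)\oplus w_v\bigr)+\zeta,\qquad
 \zeta=\sum_{u<v}\eta_uz_{v,u}.
\end{equation}
Put $z_{u,u}=1\oplus0$. For a child $u$ that is a gate, the induction
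hypothesis reads
\[
 U_u(1\oplus w_u)=(y_u\oplus w_u)+\sum_{u'\le u}\eta_{u'}z_{u,u'}.
\]
For a leaf the same identity holds with an empty sum. Substitute these
identities into $U_v$ and use~\eqref{eq:gate-unitary}. We obtain
\eqref{eq:defect} with $z_{v,u'}=S_v(a_{\pi,u}\otimes z_{u,u'})$, where $u$ is
the child of $v$ on the path to $u'$. Each step of this recursion involves
at most $r$ labels. Since $\|a_{\pi,u}\|^2\le A_v/A_u$ by
\eqref{eq:dual-size}, we have $\|z_{v,u'}\|^2\le A_v$.

\proofstep{Repeating it $K$ times.}
Replace the first summand $\R$ of $\mathcal E_v$ by $\R^K$. Let $J_i$ embed
$\mathcal E_v$ in this space using coordinate $i$. Let $U^{(i)}$ act as $U_v$
on the image of $J_i$ and fix the other coordinates. Put
$W_i=U^{(K)}\cdots U^{(i+1)}$ and $\xi=(1,\ldots,1)\oplus0$. Applying
\eqref{eq:defect} to one coordinate at a time gives
\[
 W_0\bigl(\xi+(0\oplus w_v)\bigr)
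 =g_v(\pi)\,\xi+(0\oplus w_v)+\sum_{i=1}^KW_iJ_i\zeta .
\]
Take the inner product with $\xi/K$. This is~\eqref{eq:identity} with
\[
 \beta=\frac{\xi^{\mathsf T}W_0\xi}K,\qquad
 Lw=\frac{\xi^{\mathsf T}W_0(0\oplus w)}K,\qquad
 L'=-\frac1K\sum_i\xi^{\mathsf T}W_iJ_i .
\]
The three bounds follow from $\|\xi\|=\sqrt K$ and $\|W_i\|_K\le1$.
\end{proof}

To prepare the catalyst, we factor it as
\begin{equation}\label{eq:catalyst-factor}
 w_v=\Bigl(\bigoplus_uI\otimes\frac{1\oplus w_u}{\sqrt{A_u}}\Bigr)
     \Bigl(\bigoplus_u\sqrt{A_u}\,a_{\pi,u}\Bigr).
\end{equation}
The first factor is block diagonal. The second is a vector of length at most
$\sqrt{A_v}$ that depends on at most $r$ labels.

\begin{lemma}\label{lem:catalyst}
With label cost $t$, every gate satisfies
$\|w_v\|^*_{2rdt}\le\sqrt{dA_v}$.
\end{lemma}
\begin{proof}
We show that $\|w_v\|^*_{2rht}\le\sqrt{hA_v}$ at height at most $h$. For
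each child, the induction hypothesis and $A_u\ge1$ give
$\|1\oplus w_u\|^*_{2r(h-1)t}\le\sqrt{hA_u}$. The first factor of
\eqref{eq:catalyst-factor} therefore has normalization $\sqrt h$. The second
has cost $2rt$ and normalization $\sqrt{A_v}$, by
Lemmas~\ref{lem:rules}(c) and~\ref{lem:labels}(b).
\end{proof}

\subsection{Correcting an implementable error}
Part (a) below is the expansion of~\cite[Theorem~3.1]{CKMPS}, with a block
encoding of the error in place of reading the block. Part (b) truncates this
expansion so that the exact inner cost $c$ is multiplied by precisely the
outer degree. Section~\ref{sec:tight} depends on that coefficient.

\begin{lemma}\label{lem:composition}
Let $f$ have $n$ variables and degree $D$, and suppose $\|f\|_E\le1$. Let
$g=b+e$, where $b$ is real, $\|b\|_t\le1$, and
$\|e\|_{c'}\le\eps\le1/(4n)$.
\begin{enumerate}
\item[(a)] $\|f\circ g\|_{Et+Dc'}\le2$.
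\item[(b)] Suppose also that $\|g\|_c\le2$ with $c\ge t$, and that an integer
$s\ge1$ satisfies $(n\eps)^s4^D\le1/2$. Then
$\|f\circ g\|_{Et+sc'+Dc}\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_i=b_i+e_i$ be the copy on block $i$, and write
$e_S=\prod_{i\in S}e_i$. By multilinearity,
\[
 f\circ g=\sum_{|S|\le D}e_S\,\partial_Sf(b).
\]
Each $\partial_Sf$ is an average of signed restrictions of $f$. Thus
$\|\partial_Sf\|_E\le1$, and~\eqref{eq:substitution} gives
$\|\partial_Sf(b)\|_{Et}\le1$. The total normalization is at most
$(1+\eps)^n<3/2$, which proves (a).

For (b), group the sets of size at least $s$ according to their $s$ smallest
elements. Summing within each group gives
\[
 f\circ g=\sum_{|S|<s}e_S\,\partial_Sf(b)
 +\sum_{|S|=s}e_S\,\partial_Sf(b_1,\ldots,b_{\max S},g_{\max S+1},\ldots,g_n).
\]
The first sum has cost at most $Et+sc'$ and normalization at most $3/2$. In
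the second sum, expand each derivative into monomials. By
\eqref{eq:granular}, it has cost $Dc$ and normalization $2^D\cdot2^D$. The
second sum thus has cost $sc'+Dc$ and normalization at most
$(n\eps)^s4^D\le1/2$.
\end{proof}

\section{An exact quantum algorithm for formulas}
\label{sec:algorithm}
The upper bound in Theorem~\ref{thm:main} follows from a stronger statement.

\begin{proposition}\label{prop:formula}
Let $\varphi$ have depth $d$ and fan-in at most $r$, and let $0<\eps\le1$.
For some $q=O(rd^2+\log(1/\eps))$ there is a real decomposition
$\varphi=b+e$ with
\[
 \|b\|_{O(qd\Adv(\varphi))}\le1,\qquad
 \|e\|_{O(q^2rd^4\mu(\varphi))}\le\eps .
\]
\end{proposition}

Taking $\eps=1$ and applying Lemma~\ref{lem:rules}(d) gives
$\QE(\varphi)=O(r^3d^8\mu(\varphi))$.

\subsection{The algorithm}
Let $q\ge1$ be an integer, to be fixed at the end. For each gate $v$, put
\[
 K_v=\lceil36dA_v\rceil,\qquad t_v=4qK_v,\qquad\tau_v=6qrd\,t_v,
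\]
and let $\beta_v$ be given by Lemma~\ref{lem:identity} with $K=K_v$. Let
$Y_v$ be the majority of $2q-1$ independent signs of mean $\beta_v(x)$, and
write $b_v=\E Y_v$. Lemma~\ref{lem:rules}(c) and~\eqref{eq:substitution} give
$\|b_v\|_{t_v}\le1$. At a leaf, put $Y_v=b_v=x_v$. The signs at different
nodes are independent.

For a gate $v$ and a sign pattern $\pi$ on its children, define the
\emph{inconsistency probability}
\[
 \nu_{v,\pi}(x)=\Pr\bigl[Y_{\ch(v)}=\pi\text{ and }Y_v=-g_v(\pi)\bigr].
\]
We first implement these probabilities with exponentially small
normalization and with cost proportional to $A_v$. We then express
$\varphi-b_{\mathrm{root}}$ exactly in terms of them.

\subsection{Implementing the inconsistency probabilities}
Put $\Lambda=1+2^{r+1}NK_{\mathrm{root}}$, so that $\log\Lambda=O(rd)$.

\begin{lemma}\label{lem:consistency}
If a gate $v$ has height at most $h$, then
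$\|\nu_{v,\pi}\|_{h\tau_v}\le\Lambda^h2^{-q}$ for every $\pi$.
\end{lemma}
\begin{proof}
Use the label cost $t=t_v$, which is valid for all labels below $v$. Put
$\sigma=g_v(\pi)$ and $\theta=(1-\sigma\beta_v)/2$.

\proofstep{Dividing the failure probability by powers of $\theta$.}
For $0\le m\le q$, define
\[
 R_m=\sum_{j=q}^{2q-1}\binom{2q-1}j\theta^{j-m}(1-\theta)^{2q-1-j}.
\]
Then $R_0=\Pr[Y_v=-\sigma]$ and $R_m=\theta R_{m+1}$. For $j\ge q$,
\[
 \binom{2q-1}j\Big/\binom{2q-1-m}{j-m}
 =\binom{2q-1}m\Big/\binom jm\le(2\mathrm e)^m\le6^m .
\]
Thus $R_m$ is the expectation of a function bounded by $6^m$ of $2q-1-m$
independent signs of mean $\beta_v$. It follows that
\begin{equation}\label{eq:Rm}
 \|R_m\|_t\le6^m .
\end{equation}

\proofstep{An expansion that is linear in the defects.}
Suppose that $y$ agrees with $x$ on the leaves and $y_{\ch(v)}=\pi$.
Multiplying~\eqref{eq:identity} by $\sigma/2$ gives
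\[
 \theta=\alpha+\sum_{u<v}\eta_u\xi_u,\qquad
 \alpha=\tfrac\sigma2Lw_v,\qquad\xi_u=\tfrac\sigma2L'z_{v,u}.
\]
Lemmas~\ref{lem:identity} and~\ref{lem:catalyst}, together with
Lemmas~\ref{lem:rules}(c) and~\ref{lem:labels}(b) for $z_{v,u}$, give
\[
 \|\alpha\|^*_{3rdt}\le\frac1{12},\qquad
 \|\xi_u\|^*_{3rdt}\le\frac{\sqrt{K_vA_v}}2\le\frac{K_v}{12}.
\]
Since $\alpha^mR_m-\alpha^{m+1}R_{m+1}=(\theta-\alpha)\alpha^mR_{m+1}$, we
have the telescoping identity
\[
 R_0=\alpha^qR_q+(\theta-\alpha)\sum_{m=0}^{q-1}\alpha^mR_{m+1}.
\]
Multiply it by the indicator $\one_\pi$ of $y_{\ch(v)}=\pi$, and take the
expectation at $y=Y$. This yields
\begin{equation}\label{eq:nu}
 \nu_{v,\pi}=\E[\one_\pi\alpha^qR_q]+\sum_{u<v}\E[\eta_uF_u],\qquad
 F_u=\one_\pi\,\xi_u\sum_{m=0}^{q-1}\alpha^mR_{m+1}.
\end{equation}
Both $\one_\pi\alpha^qR_q$ and $F_u$ have cost at most
$2rt+3qrdt+t\le\tau_v$. By~\eqref{eq:Rm},
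\[
 \|\one_\pi\alpha^qR_q\|^*_{\tau_v}\le2^{-q},\qquad
 \|F_u\|^*_{\tau_v}\le\frac{K_v}{12}\sum_{m\ge0}\frac{6^{m+1}}{12^m}=K_v .
\]

\proofstep{Using the lower gates.}
The defect $\eta_u$ is nonzero only on an inconsistent pattern. By
independence,
\[
 \E[\eta_uF_u]=\sum_{\pi'}2g_u(\pi')\,\nu_{u,\pi'}\,\E_{u,\pi'}[F_u],
\]
where $\E_{u,\pi'}$ fixes the labels of $\ch(u)$ to $\pi'$ and the label of
$u$ to $-g_u(\pi')$. A fixed label has a constant mean, so
Lemma~\ref{lem:labels}(c) gives $\|\E_{u,\pi'}[F_u]\|_{\tau_v}\le K_v$.

Apply the induction hypothesis to each $\nu_{u,\pi'}$, and recall that
$\tau_u\le\tau_v$. Every term of~\eqref{eq:nu} has cost at most
$\tau_v+(h-1)\tau_v$. The total normalization is at most
\[
 2^{-q}+N2^{r+1}K_v\,\Lambda^{h-1}2^{-q}\le\Lambda^h2^{-q}.
\]
At height one the sum over $u$ is empty, which starts the induction.
\end{proof}

\subsection{Obtaining an exact answer}
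\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Put $\delta=2^{r+1}\Lambda^d2^{-q}$, and take the least $q$ with
$2^{rd}\delta\le\eps$. Then $q=O(rd^2+\log(1/\eps))$. Choose
$B=O(q^2rd^3)$ such that $d\tau_v\le BA_v$ at every gate. Since
\[
 g_v(b_{\ch(v)})-b_v=\E\,\eta_v(Y)=\sum_\pi2g_v(\pi)\,\nu_{v,\pi},
\]
Lemma~\ref{lem:consistency} gives
\begin{equation}\label{eq:local}
 \|g_v(b_{\ch(v)})-b_v\|_{BA_v}\le\delta .
\end{equation}

Let $e_v=\varphi_v-b_v$, which is zero at a leaf. We claim that
$\|e_v\|_{hB\mu_v}\le2^{rh}\delta$ at height at most $h$. Multilinearity
gives the exact identity
\[
 e_v=\bigl(g_v(b_{\ch(v)})-b_v\bigr)
 +\sum_{\varnothing\ne S\subseteq\ch(v)}\partial_Sg_v(b_{\ch(v)})\prod_{u\in S}e_u .
\]
Each derivative is bounded by one on the cube, so it has cost
$2rt_v\le BA_v$ and normalization one. It vanishes unless $S$ is contained
in a monomial of $g_v$, and in that case $\sum_{u\in S}\mu_u\le\mu_v$. Every
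nonzero term therefore has cost at most
\[
 BA_v+(h-1)B\mu_v\le hB\mu_v .
\]
The normalization $2^{r(h-1)}\delta$ of each $e_u$ is at most one. Together
with~\eqref{eq:local}, the total normalization is at most
$\delta+(2^r-1)2^{r(h-1)}\delta\le2^{rh}\delta$. This proves the claim. Its
instance at the root is the proposition.
\end{proof}

\section{A matching lower bound}
\label{sec:lower}
The lower bound applies one adversary matrix to each variable of a
top-degree monomial.

\begin{lemma}\label{lem:lower}
Let $H$ be a Boolean function of degree $n$ on $n$ variables. Let
$g_1,\ldots,g_n$ have disjoint inputs, with $\Adv(g_i)\ge A$ for every $i$.
Then $\QE(H(g_1,\ldots,g_n))\ge nA/11$.
\end{lemma}
\begin{proof}
Write $F=H(g_1,\ldots,g_n)$, and take a factorization
\eqref{eq:factorization} of $F$ with normalization one and $T=2\QE(F)$ query
matrices. Consider the tensor product of $n$ spaces, the $i$th having a basis
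indexed by the inputs of $g_i$. Regard every function of the input as a
diagonal operator on this space. The factorization is then an operator
identity.

Let $\Gamma_i$ be an optimal adversary matrix for $g_i$, acting on the $i$th
factor. The maps $\mathcal D_i(X)=\Gamma_iX-X\Gamma_i$ are commuting
derivations. They annihilate the constant matrices and the variables of the
other blocks. For a variable $x_j$ of block $i$,
\[
 \mathcal D_i(x_j)=2(\Gamma_i\circ\Delta_j)x_j,\qquad
 \mathcal D_i(g_i)=2\Gamma_ig_i .
\]
Only the top monomial of $H$ survives all $n$ derivations. Its coefficient
has absolute value at least $2^{-n}$, so
\begin{equation}\label{eq:derivation-lower}
 \|\mathcal D_1\cdots\mathcal D_nF\|
 =|\widehat H([n])|\prod_i2\|\Gamma_i\|\ge A^n .
\end{equation}

For a query matrix $O$ we have $\mathcal D_i\mathcal D_{i'}O=0$ when
$i\ne i'$. By the Leibniz rule, $\mathcal D_1\cdots\mathcal D_nF$ is
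therefore the coefficient of $s_1\cdots s_n$ after each $O$ in the
factorization is replaced by $O+\sum_is_i\mathcal D_iO$. This replacement is
block diagonal, and each block involves at most one $s_i$. Its norm is at
most $1+2\rho$ when all $|s_i|=\rho$. Cauchy's estimate with $\rho=n/(2T)$
gives
\[
 \|\mathcal D_1\cdots\mathcal D_nF\|\le(1+2\rho)^T\rho^{-n}
 \le(2\mathrm eT/n)^n .
\]
Comparing with~\eqref{eq:derivation-lower}, we get
$\QE(F)\ge nA/(4\mathrm e)\ge nA/11$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Call a nonempty set $U$ of pairwise incomparable nodes \emph{full for $v$} if
the variables outside their subformulas can be fixed so that $\varphi_v$
becomes $H((\varphi_u)_{u\in U})$ with $\deg(H)=|U|$. A nonempty subset of a
full set is full. Indeed, for any variable of a full-degree function, one of
its two values leaves full degree in the other variables.

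Some full set for $v$ satisfies $\sum_{u\in U}A_u=\mu_v$. If $\mu_v=A_v$,
take $U=\{v\}$. Otherwise let $T$ attain the maximum in~\eqref{eq:mu}. The
polynomial $\partial_Tg_v$ is nonzero, so the children outside $T$ can be
fixed to leave a gate of full degree on $T$. Take the union of the sets given
by induction for the children in $T$. It is full, because a composition of
full-degree functions on disjoint inputs has full degree.

At the root, list the numbers $A_u$, $u\in U$, as
$A_{(1)}\ge A_{(2)}\ge\cdots$. Lemma~\ref{lem:lower}, applied to the first
$i$ nodes, gives $A_{(i)}\le11\QE(\varphi)/i$. Summing over
$i\le|U|\le\mu(\varphi)$ gives
$\mu(\varphi)\le11(1+\ln\mu(\varphi))\QE(\varphi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Apply Proposition~\ref{prop:formula} to $g$ with $\eps=1/(4n)$, and then
Lemma~\ref{lem:composition}(a) with $E=2\QE(f)$. This gives
\[
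 \QE(f\circ g)\le(rd\log2n)^{O(1)}\bigl(\QE(f)\Adv(g)+\deg(f)\mu(g)\bigr).
\]
Since $\mu(g)\le r^d$, Theorem~\ref{thm:main} gives
$\mu(g)=O(d\log r)\,\QE(g)$, and the upper bound follows.

If $f$ is a formula as well, then $\log2n=O(d\log r)$. Induction on the
formula for $f$, using~\eqref{eq:mu} and $\mu(g)\ge\Adv(g)$, shows that
\[
 \mu(f\circ g)\ge\max\{\mu(f)\Adv(g),\ \deg(f)\mu(g)\}.
\]
Now apply Theorem~\ref{thm:main} to $f\circ g$, $f$, and $g$.
\end{proof}

\section{Tight bounds for recursive functions}
\label{sec:tight}
Let $f_1,f_2,\ldots$ have arity at most $r$, and suppose that each depends
on at least two variables. In this section we number the levels from the
leaves: $g_0$ is a single variable and $g_\ell=f_\ell\circ g_{\ell-1}$. Put
$D_\ell=\deg(g_\ell)$ and $A_\ell=\Adv(g_\ell)$. Let $c_\ell$ be the least
cost at which $g_\ell$ has normalization $2$. Then
\[
 D_\ell\le c_\ell,\qquad\|g_\ell\|_{3c_\ell}\le1,\qquad\QE(g_\ell)\le3c_\ell .
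\]

\subsection{Exact catalysts}
\begin{lemma}\label{lem:exact-catalyst}
For every integer $K\ge1$ there is a real decomposition $g_\ell=b+e$ with
\[
 \|b\|_K\le1,\qquad\|e\|_{K+\gamma_\ell}\le2\sqrt{A_\ell/K},
 \qquad\gamma_\ell=6r\sum_{i<\ell}c_i .
\]
\end{lemma}
\begin{proof}
The case $\ell=0$ is trivial. Otherwise, label every node by its correct
value. All defects vanish, so Lemma~\ref{lem:identity} gives
$g_\ell=\beta+Lw_\ell$, where $w_\ell$ is the catalyst at level $\ell$.

At level $i$, the second factor of~\eqref{eq:catalyst-factor} is a function
of at most $r$ copies of $g_{i-1}$. By~\eqref{eq:substitution}, it has cost
$6rc_{i-1}$ and normalization $\sqrt{A_i}$. Induction gives
\[
 \|1\oplus w_\ell\|_{\gamma_\ell}
 \le\Bigl(A_\ell\sum_{i=0}^\ell A_i^{-1}\Bigr)^{1/2}\le2\sqrt{A_\ell},
\]
where we used $A_i\ge2^{i/2}$. Take $b=\beta$ and $e=Lw_\ell$.
\end{proof}

\subsection{Adversary-dominated growth}
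\begin{proposition}\label{prop:adv-dominated}
If $\delta=\deg(h)<A=\Adv(h)$, then $\QE(h^{\circ k})=O_h(A^k)$.
\end{proposition}
\begin{proof}
Take $f_\ell=h$ for all $\ell$, and let $r$ be the arity of $h$. Fix $j$ with
$6r\delta^j\le A^j/2$, and put $n=r^j$. Choose $C\ge390n^3$ so that
$c_i\le CA^i$ for $i<j$. We prove this inequality for all $i$ by induction.

Suppose that it holds below $\ell+j$. Since $A>2$, we have
$\gamma_\ell\le6rCA^\ell$. Apply Lemma~\ref{lem:exact-catalyst} with
$K=\lceil64n^2A^\ell\rceil$, which makes the normalization of the error at
most $1/(4n)$. Lemma~\ref{lem:composition}(a), with outer function
$h^{\circ j}$ and $E=2n$, gives
\[
 c_{\ell+j}\le2nK+\delta^j(K+6rCA^\ell)
 \le195n^3A^\ell+\tfrac12CA^{\ell+j}\le CA^{\ell+j}.\qedhere
\]
\end{proof}

\subsection{Degree-dominated growth}
When degree dominates, a constant loss at each recursive step would
accumulate. Lemma~\ref{lem:composition}(b) makes the losses summable.

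\begin{proposition}\label{prop:deg-dominated}
Put $\sigma_\ell=\max\{1,\log_2(D_\ell/A_\ell)\}$. There is a constant $C$,
depending only on $r$, such that
\[
 c_m\le\psi_mD_m,\qquad
 \psi_m=\exp\Bigl(C\sum_{\ell=1}^m\sigma_\ell^{-2}\Bigr).
\]
\end{proposition}
\begin{proof}
We use induction on $m$, starting from $c_0=1$. Write $\sigma=\sigma_m$ and
$j=\lfloor\sigma/(20\log_2r)\rfloor$. Fix $\sigma_*\ge30$, depending only on
$r$, such that $\sigma>\sigma_*$ implies
\[
 2^j\ge\sigma,\qquad j\ge\frac{\sigma}{40\log_2r}.
\]
If $\sigma\le\sigma_*$, use the bound $c_m\le6rc_{m-1}$ from
\eqref{eq:substitution}. This suffices when $C\ge\sigma_*^2\ln(6r)$.

Suppose $\sigma>\sigma_*$. One level changes $\log_2(D_i/A_i)$ by at most
$\log_2r$. Hence $\ell=m-j$ is nonnegative, and
$|\sigma_i-\sigma|\le\sigma/20$ for $\ell\le i\le m$. Write
$g_m=f\circ g_\ell$. The arity $n$ and degree $D$ of $f$ satisfy
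$n\le2^{\sigma/20}$ and $D\ge2^j\ge\sigma$.

Apply Lemma~\ref{lem:exact-catalyst} with
$K=\lceil2^{\sigma/2}A_\ell\rceil$. The normalization of the error is at most
$\eps=2^{1-\sigma/4}$. Since $D_\ell\ge2^{19\sigma/20}A_\ell$ and
$\sigma\ge30$,
\[
 n\eps\le2^{-\sigma/6},\qquad 2nK\le D_\ell\le c_\ell .
\]
The induction hypothesis and $\sum_{i<\ell}D_i\le D_\ell$ give
$K+\gamma_\ell\le7r\psi_\ell D_\ell$. Put $s=\lceil18D/\sigma\rceil$. Then
$s\le19D/\sigma$ and $(n\eps)^s4^D\le2^{-D}\le1/2$. By
Lemma~\ref{lem:composition}(b) with $E=2n$,
\[
 c_m\le D_\ell+7rs\,\psi_\ell D_\ell+D\psi_\ell D_\ell
 \le\Bigl(1+\frac{134r}\sigma\Bigr)\psi_\ell D_m .
\]
On the other hand,
\[
 \ln\frac{\psi_m}{\psi_\ell}\ge\frac{Cj}{(1.05\sigma)^2}
 \ge\frac C{45\sigma\log_2r}.
\]
The induction closes once $C\ge45\cdot134\,r\log_2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursive}]
The lower bound follows from Lemmas~\ref{lem:rules}(d)
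and~\ref{lem:adversary} and the multiplicativity of degree. A function of one
variable is trivial, so assume that $h$ depends on at least two. If
$\deg(h)<\Adv(h)$, apply Proposition~\ref{prop:adv-dominated}. If
$\deg(h)>\Adv(h)$, then $\sigma_\ell$ grows linearly in $\ell$, so $\psi_m$
is bounded in Proposition~\ref{prop:deg-dominated}. In the remaining case
$\mu(h^{\circ k})=M^k$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sensitivity}]
Put $j=\lceil\log_2m_k\rceil$. Then $G_k$ is a restriction of
$\NAE_3^{\circ k}\circ\OR_2^{\circ j}$. For this layered function,
$\log_2(D_\ell/A_\ell)=\ell/2$ when $\ell\le j$. For $0\le i\le k$,
\[
 \log_2\frac{D_{j+i}}{A_{j+i}}=\frac j2-\frac i2\log_2\frac98
 \ge\frac{k-i}2\log_2\frac98 .
\]
Thus $\sum_\ell\sigma_\ell^{-2}$ is bounded independently of $k$, and
Proposition~\ref{prop:deg-dominated} gives
$\QE(G_k)=O(2^{k+j})=O((9/4)^k)$. The degree $2^km_k$ gives a matching lower
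bound. All $3^km_k=\Theta((27/8)^k)$ variables are sensitive at the all-false
input, and $27/8=(9/4)^{3/2}$.
\end{proof}

\section{A counterexample to the composition conjecture}
\label{sec:false}
Notation in this section is local. Input bits lie in $\F_2$, and a query
returns the corresponding sign. For $S,y\in\F_2^m$, write $|S|$ for Hamming
weight and $\chi_S(y)=(-1)^{\langle S,y\rangle}$.

\subsection{Exact algorithms on pseudo-distributions}
\begin{lemma}\label{lem:pseudo}
Let $\pE$ be a real linear functional on functions of $y\in\F_2^m$. Suppose
that $\pE1=1$ and $\pE p^2\ge0$ for all real $p$ of degree at most $T$. If a
scalar function $P(x,y)$ satisfies $\|P\|_T\le1$, then $x\mapsto\pE P(x,\cdot)$
satisfies $\|\pE P\|_T\le1$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the space of complex polynomials of degree at most $T$,
with the form $\pE[\bar pp']$, modulo null vectors. Multiplication by
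$(-1)^{y_j}$ preserves the form. It therefore induces an isometry into
$\mathcal K$ from the subspace represented by polynomials of degree below
$T$. Extend it by zero on the orthogonal complement to a contraction $Z_j$.

Tensor a factorization of $P$ with the identity on $\mathcal K$, and replace
every diagonal entry $(-1)^{y_j}$ by $Z_j$. Each query matrix becomes the
product of a query matrix in $x$ and a constant contraction. Apply the
modified product to the unit vector $1\in\mathcal K$. Before each of the at
most $T$ queries, all components have degree below $T$, so $Z_j$ acts as
multiplication. The result is the class of $P(x,\cdot)$, whose inner product
with $1$ is $\pE P$.
\end{proof}

\subsection{The construction}
Let $n$ be a large power of four, and put
\[
 c=3\log_2n,\qquad\rho=4cn^{3/2},\qquad m=64c\rho,\qquad B=16m/n .
\]
A \emph{node} is a nonempty binary string of length at most $c$. There are
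fewer than $2n^3$ nodes. To each node we attach $n$ equations
$\langle a_j,y\rangle=b_j$ in an unknown $y\in\F_2^m$. For a set $J$ of
equations, write $a(J)=\sum_{j\in J}a_j$ and $b(J)=\sum_{j\in J}b_j$. Call a
node \emph{good for $y$} if $y$ satisfies at least three quarters of its
equations.

\begin{lemma}\label{lem:equations}
The equations can be chosen so that $|a_j|\le c$ for all $j$ and
\begin{enumerate}
\item[(a)] $|a(J)|\ge|J|$ whenever $|J|\le\rho$;
\item[(b)] for every $y$, fewer than $B$ nodes are good.
\end{enumerate}
\end{lemma}
\begin{proof}
Let each $a_j$ be the sum of $c$ independent uniformly random unit vectors.
Fix $J$ of size $1\le i\le\rho$. If $|a(J)|<i$, then more than $(c-1)i/2$ of
its $ci$ draws repeat an earlier draw. Given the preceding draws, each one
repeats with probability at most $ci/m\le1/64$. The event therefore has
probability at most
\[
 2^{ci}\,64^{-(c-1)i/2}=(8/n^6)^i .
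\]
There are at most $(2n^4)^i$ such sets $J$, and $\sum_{i\ge1}(16/n^2)^i<1$.
Fix vectors satisfying (a).

Now choose the $b_j$ independently and uniformly. For fixed $y$, the nodes
are good independently, each with probability at most $\exp(-n/8)$. Thus (b)
fails with probability at most
\[
 2^m(2n^3)^B\exp(-Bn/8)\le2^m\exp(-Bn/16)<1.\qedhere
\]
\end{proof}

We first define a cheat-sheet function $g_0(x,z)$. The input $x$ is a
$c\times n$ bit matrix, and $\ell(x)\in\F_2^c$ is its vector of row parities.
For each $\ell\in\F_2^c$, the input $z$ has a \emph{cell} consisting of a flag
bit and a $c\times n$ matrix $z^\ell$. With the convention $z^\ell_{i,0}=0$,
cell $\ell$ is \emph{correct} if its flag is one and
\begin{equation}\label{eq:cell}
 z^\ell_{i,j}=z^\ell_{i,j-1}+x_{i,j},\qquad z^\ell_{i,n}=\ell_i
 \qquad(i\in[c],\ j\in[n]).
\end{equation}
Only cell $\ell(x)$ can be correct. The function $g_0$ accepts if it is.

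The total function $g(x,z,y)$ accepts if $g_0(x,z)$ accepts and $y$ satisfies
all the equations attached to the $c$ nonempty prefixes of $\ell(x)$.

\subsection{Complexity of the inner function}
\begin{lemma}\label{lem:inner}
We have $\QE(g)=O(n\log^2n)$, $Q(g)=O(\sqrt n\log^4n)$, and $Q(g_0)\ge n/2$.
\end{lemma}
\begin{proof}
\proofstep{An exact algorithm.}
Read $x$, cell $\ell(x)$, and the variables of the $cn$ relevant equations.
This takes $O(c^2n)$ classical queries.

\proofstep{A bounded-error algorithm.}
Explore the tree of nodes from the top, visiting the two nodes of length one
and the children of all retained nodes. Retain a visited node if
$O(\log n)$ randomly sampled equations at that node all hold. Stop and reject
if $B$ nodes are retained. With probability at least $0.99$, only good nodes
are retained, and then this cutoff is not reached. In that event, if $g$
accepts, $\ell(x)$ is among the retained leaves. The exploration costs
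$O(B\log^2n)=O(\sqrt n\log^4n)$ queries.

Given two leaves $\ell\ne\ell'$, we can exhibit an incorrect cell among them
with $O(\log n)$ queries. Choose $i$ with $\ell_i\ne\ell'_i$, and check the
last entries of row $i$ against $\ell_i$ and $\ell_i'$. If both checks pass,
binary search finds $j$ such that the two rows agree at $j-1$ and differ at
$j$. Reading $x_{i,j}$ then refutes~\eqref{eq:cell} for one of the cells.

Eliminate leaves in this way until one remains, rejecting if none was
retained. A correct cell is never eliminated. Finally, use Grover search to
check the flag, the conditions~\eqref{eq:cell}, and the equations on the
prefixes of the remaining leaf. There are $O(cn)$ conditions, each involving
$O(c)$ bits, so this costs $O(c\sqrt{cn})$ queries.

\proofstep{A lower bound for $g_0$.}
Run an algorithm with $T<n/2$ queries on the rejecting input $(x,0)$, where
$x$ is uniform. At each step, the squared query amplitude on a fixed cell is
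a polynomial in $x$ of degree less than $n$~\cite{BBCMW}. The indicator of
$\ell(x)=\ell$ is $2^{-c}$ plus a combination of characters of degree at
least $n$. The expected squared amplitude on cell $\ell(x)$ is therefore at
most $2^{-c}$.

Filling that cell correctly gives an accepting input. By the hybrid
argument~\cite{BBBV}, the expected distance between the two final states is
at most $2T2^{-c/2}<n^{-1/2}$. The algorithm cannot compute $g_0$ with
bounded error.
\end{proof}

\subsection{The lower bound for the composition}
\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $\QE(f)\le\sqrt n$ and put $T=2\QE(f\circ g)$. If $T>\rho/8$, then
$\QE(f\circ g)=\Omega(Q(f)n)$ already. Assume that $T\le\rho/8$.

\proofstep{The pseudo-distribution.}
Following~\cite{Grigoriev,Schoenebeck}, define a linear functional by
\[
 \pE\chi_S=
 \begin{cases}
 (-1)^{b(J)},&S=a(J)\text{ for some }J\text{ with }|J|\le\rho/2,\\
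 0,&\text{otherwise}.
 \end{cases}
\]
By Lemma~\ref{lem:equations}(a), such a set $J$ is unique. In particular
$\pE1=1$.

For vectors of weight at most $T$, write $S\sim S'$ if $\pE\chi_{S+S'}\ne0$.
The corresponding set $J$ has size at most $|S+S'|\le\rho/4$. Taking
symmetric differences shows that $\sim$ is an equivalence relation, and that
\[
 \pE\chi_{S+S'}=\pE\chi_{S+S_0}\cdot\pE\chi_{S'+S_0}
\]
for $S,S',S_0$ in one class. The matrix $(\pE\chi_{S+S'})$ is thus block
diagonal with positive semidefinite blocks of rank one. Hence $\pE p^2\ge0$
whenever $\deg(p)\le T$.

\proofstep{Removing the equations.}
Use the same string $y$ in every block of $f\circ g$. The resulting function
$P$ satisfies $\|P\|_T\le1$. Fix the inputs $x,z$ in all the blocks, and let
$\eta_j=(-1)^{b_j}\chi_{a_j}(y)$ be the sign recording whether equation $j$
holds. Each inner output is a function of at most $cn$ of these signs. It
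equals the output of $g_0$ when all of them are set to $1$.

Consequently, $P$ is a multilinear polynomial in the $\eta_j$ of degree at
most $cn\deg(f)\le2cn^{3/2}=\rho/2$. Every monomial of this degree has
pseudo-expectation one. Applying $\pE$ therefore amounts to setting all
$\eta_j=1$, and so $\pE P=f\circ g_0$. Lemmas~\ref{lem:pseudo}
and~\ref{lem:rules}(d) now give
\[
 T\ge\QE(f\circ g_0)\ge Q(f\circ g_0)=\Omega(Q(f)Q(g_0))=\Omega(Q(f)n),
\]
where we also used Lemmas~\ref{lem:adversary} and~\ref{lem:inner}.

\proofstep{Violating the conjecture.}
Take $f=\NAE_3^{\circ k}$, and let $n$ be the least power of four with
$\sqrt n\ge\QE(f)$. Theorem~\ref{thm:recursive} gives $n=\Theta((9/2)^k)$.
The left side of~\eqref{eq:conjecture} is $\Omega((3/\sqrt2)^kn)$. By
Lemma~\ref{lem:inner} and error reduction, the right side is
\[
 O\bigl(2^kn\log^2n+n\log^5n\bigr)=O(2^kk^2n).
\]
Their ratio is $\Omega((9/8)^{k/2}/k^2)=n^{\Omega(1)}$.
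\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}
For shallow formulas, exact quantum query complexity is determined by one
recursion in degree and the adversary bound. The algorithm works because the
error of the bounded-error algorithm can be implemented by a circuit. The
counterexample shows that a bounded-error speedup need not have this
property.

\paragraph{Deep formulas.}
Theorem~\ref{thm:main} loses a polynomial in the depth. It gives little for
formulas with long paths, and it leaves a polynomial gap in $k$ when
$\deg(h)=\Adv(h)$.

\begin{problem}
For a fixed finite gate set, is $\QE(\varphi)$ within a polylogarithmic factor
of $\mu(\varphi)$ for every read-once formula? Is
$\QE(h^{\circ k})=\Theta_h(\deg(h)^k)$ when $\deg(h)=\Adv(h)$?
\end{problem}

\paragraph{The sensitivity exponent.}
Theorem~\ref{thm:sensitivity} attains the exponent $3/2$, but we do not know
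whether a larger one is possible. Optimality would follow from the
inequality below, in which $s(f)$ is sensitivity. It is an equality for $\OR$
and for $\NAE_3$.

\begin{problem}
Does every total Boolean function satisfy $s(f)^2\le\deg(f)\Adv(f)^2$?
\end{problem}

\paragraph{General total functions.}
Our results do not decide whether exact quantum algorithms can be more than
quadratically faster than deterministic ones. They also leave open whether
$\QE(f)=O(R(f)^2)$ for all total $f$, where $R$ is bounded-error randomized
query complexity. The best bound we know is $O(R(f)^{2.943})$, which follows
from Kothari's bound on deterministic query complexity~\cite{Kothari}.

\end{document}
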